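\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\e}{\mathrm{e}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\OO}{\mathcal{O}}

\numberwithin{equation}{section}
\newtheorem{claim}{Claim}[section]
\newtheorem{theorem}[claim]{Theorem}
\newtheorem{proposition}[claim]{Proposition}
\newtheorem{lemma}[claim]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textsl{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\begin{document}

\title{A short proof of the strong-coupling expansion for a singular
interaction on a curve in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small {\bf Abstract.} We consider the Laplacian in $L^2(\R^3)$ with
a singular interaction on a finite curve and give a short proof of the
theorem of Exner and Kondej on its discrete spectrum at strong
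coupling. The argument takes place on the curve itself, and the
curvature-induced potential comes from the difference between an arc
and its chord. We need the curve to be $C^3$ instead of $C^4$, we
square the error term of the eigenvalue expansion, and we find the
number of eigenvalues up to a bounded remainder. Both loops and curves
with free ends are covered.}
\end{quote}

\section{Introduction}

This paper deals with the operators $H_{\alpha,\Gamma}$ in $L^2(\R^3)$
which correspond to the formal expression
$$
-\Delta-\tilde\alpha\,\delta(x-\Gamma)\,,
$$
where $\Gamma$ is a smooth curve of length $L$. Such operators model
thin quantum wires out of which an electron can tunnel \cite{EI}. They
are defined by imposing, in each plane normal to $\Gamma$, the
boundary condition of a two-dimensional point interaction with a
parameter $\alpha\in\R$. That interaction has one eigenvalue
\cite[Sec.~I.5]{AGHH},
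\begin{equation}\label{zeta}
\xi_\alpha=-\zeta^2\,,\qquad \zeta:=2\e^{\psi(1)-2\pi\alpha}\,,
\end{equation}
where $-\psi(1)$ is Euler's constant, so the coupling is strong when
$\alpha\to-\infty$.

In this limit the motion along the wire is governed by the operator
$$
S=-\frac{d^2}{ds^2}-V\,,\qquad V:=\frac14\kappa^2\,,
$$
where $\kappa$ is the curvature of $\Gamma$. Denote by
$\lambda_j(\alpha)$ and $\mu_j$ the eigenvalues of $H_{\alpha,\Gamma}$
and $S$, in ascending order and repeated according to multiplicity.
Exner and Kondej \cite[Thm.~3.3]{EK2} proved for a $C^4$ loop that
\begin{equation}\label{old}
\lambda_j(\alpha)=\xi_\alpha+\mu_j+\OO(\e^{\pi\alpha})\,,\qquad
\#\sigma_d(H_{\alpha,\Gamma})=\frac{L}{\pi}\,\zeta\,
\big(1+\OO(\e^{\pi\alpha})\big)\,,
\end{equation}
and observed that the second formula persists for a curve with free
ends. Their proof adapts the planar method of Exner and Yoshitomi
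\cite{EY}. It brackets the operator on a shrinking tube, straightens
the tube by means of a rotating frame, separates variables
approximately, and locates the roots of two equations involving Bessel
functions. The first formula for an open arc, with Dirichlet
conditions in $S$, required further work on the eigenfunctions and was
obtained in \cite{EK4}.

We start instead from the reduction of the spectral problem to an
operator on $\Gamma$. This Birman--Schwinger principle is well known
\cite{Te,Po,EK1,BFKLR}, and we include its short proof. We split the
reduced operator into a straight-line part and a geometric correction,
as was done in \cite{EI,EK1} to show that bending produces bound
states. Behrndt, Frank, K\"uhn, Lotoreichik and Rohleder \cite{BFKLR}
counted the eigenvalues by comparing the reduced operator with that of
a circle, which for a general loop gives their number up to a bounded
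factor. To our knowledge the formulae (\ref{old}) have not been
derived from the reduced operator before.

Our observation is that at energy $-k^2$, with $k$ large, the
geometric correction is $k^{-2}V$ times an approximate identity, up to
a smaller term. A similar appearance of curvature is known for
Gaussian kernels restricted to a submanifold \cite{SWW}. One Taylor
expansion and one Neumann series then give the eigenvalues. Their
number is decided at $k=0$, where the correction has a Lipschitz
kernel.

The paper is arranged as follows. In Sec.~\ref{s:ham} we construct the
Hamiltonian and reduce the problem to the curve. In Sec.~\ref{s:loop}
we prove, for a $C^3$ curve, the following sharper form of
(\ref{old}).

\emph{Loops:} With periodic boundary conditions in $S$ we have
$$
\lambda_j(\alpha)=\xi_\alpha+\mu_j+\OO(\e^{2\pi\alpha})\,,\qquad
\#\sigma_d(H_{\alpha,\Gamma})=\frac{L}{\pi}\,\zeta+\OO(1)\,.
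$$

\emph{Curves with free ends:} The same formulae hold with Dirichlet
conditions in $S$, see Sec.~\ref{s:arc}.

\noindent The closing section contains two extensions and some
questions.

\section{The Hamiltonian and its reduction to the curve}\label{s:ham}

\subsection{Arcs and chords}

Until Sec.~\ref{s:arc} the curve $\Gamma$ is a loop, given by an
injective $C^3$ map $\gamma:\T\to\R^3$, where $\T:=\R/L\Z$ and
$|\gamma'|=1$. Thus $\kappa=|\gamma''|$. Functions on $\T$ are
regarded as periodic functions on $\R$. The letter $C$ denotes
positive constants which depend on $\Gamma$ only.

For $|u|\le L/2$ let $\rho=\rho(s,u):=|\gamma(s+u)-\gamma(s)|$ be the
chord length. By compactness there is a $c\in(0,1)$ such that
\begin{equation}\label{chordarc}
c|u|\le\rho\le|u|\,.
\end{equation}
Since $\gamma'$ is a unit vector,
\begin{equation}\label{unit}
\gamma'(s+x)\cdot\gamma'(s+y)
=1-\tfrac12\,|\gamma'(s+x)-\gamma'(s+y)|^2\,.
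\end{equation}
For $x,y$ between $0$ and $u$ the square on the right equals
$(x-y)^2(\kappa(s)^2+\OO(|u|))$. Integration over $x$ and $y$ gives
$\rho^2=u^2-\frac1{12}\kappa(s)^2u^4+\OO(|u|^5)$, and therefore
\begin{equation}\label{chord}
|u|-\rho=\tfrac16\,V(s)\,|u|^3+\OO(u^4)
\end{equation}
uniformly in $s$.

\subsection{Boundary values of single layer potentials}

Put $g_k(x):=\e^{-kx}/x$ for $k,x>0$, and note that
$|g_k'(x)|=(1+kx)\e^{-kx}x^{-2}\le x^{-2}$. The free resolvent
$R_k:=(-\Delta+k^2)^{-1}$ has the kernel $g_k(|x-y|)/4\pi$. Functions
$w\in W^{2,2}(\R^3)$ are continuous, and we write
$\tau w:=w\circ\gamma$. The operator
$$
\G_k:=(\tau R_k)^*:\,L^2(\T)\to L^2(\R^3)\,,\qquad
(\G_kf)(x)=\frac1{4\pi}\int_\T g_k(|x-\gamma(t)|)f(t)\,dt\,,
$$
is Hilbert--Schmidt. It is injective, because $(-\Delta+k^2)\G_kf$ is
the measure $f\,ds$ carried by $\Gamma$.

Let $P:=-d^2/ds^2$ in $L^2(\T)$, so that $S=P-V$. With $\chi$ the
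indicator function of $[-L/2,L/2]$ we define
$$
b_k(s,u):=\chi(u)\,g_k(\rho)-g_k(|u|)\,,\qquad
(B_kf)(s):=\int_\R b_k(s,u)f(s+u)\,du\,.
$$
By (\ref{chordarc}) and (\ref{chord}) the function $b_k$ is bounded.
As an operator on $\T$, therefore, $B_k$ has the bounded symmetric
kernel $g_k(|\gamma(s)-\gamma(t)|)-\sum_{n\in\Z}g_k(|s-t+nL|)$. It
follows that
\begin{equation}\label{M}
M_k:=\ln(P+k^2)-B_k
\end{equation}
is self-adjoint and bounded from below, has a compact resolvent, and
has a domain $\mathcal{D}$ independent of $k$. We denote its
eigenvalues by $m_1(k)\le m_2(k)\le\dots$

\begin{lemma}\label{l:bv}
Let $\nu(s)$ be a unit normal field along $\Gamma$ and
$f\in\mathcal{D}$. Then, as $r\to0$,
$$
4\pi\,(\G_kf)(\gamma+r\nu)+2f\ln r\;\longrightarrow\;
\big(\ln4+2\psi(1)-M_k\big)f
$$
in the sense of distributions in the variable $s$.
\end{lemma}
\begin{proof}
Put $d:=|\gamma(s)+r\nu(s)-\gamma(s+u)|$ and $d_0:=(r^2+u^2)^{1/2}$,
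and write
$$
4\pi\,(\G_kf)(\gamma+r\nu)=\int_\R g_k(d_0)f(s+u)\,du
+\int_\R\big[\chi(u)g_k(d)-g_k(d_0)\big]f(s+u)\,du\,.
$$
Since $\nu\perp\gamma'$, we have $d^2=r^2+\rho^2+\OO(ru^2)$ for
$|u|\le L/2$. For small $r$ this gives $d\ge cd_0/2$ and
$d^2-d_0^2=\OO(d_0^3)$. Hence $|d-d_0|\le Cd_0^2$ and
$|g_k(d)-g_k(d_0)|\le C$. By dominated convergence the second integral
tends to $(B_kf)(s)$, boundedly in $s$. For the first one we use the
formulae \cite[3.961.2, 8.447.3, 8.451.6]{GR}
$$
\int_\R g_k(d_0)\,\e^{ipu}\,du=2K_0\big(r\sqrt{p^2+k^2}\big)\,,\qquad
K_0(x)=\psi(1)-\ln\frac x2+\OO(x)\,,
$$
the last of which holds on the whole halfline $x>0$. They show that
the first integral equals
$\big(\ln4+2\psi(1)-2\ln r-\ln(P+k^2)\big)f$ up to a term which is
$\OO(r)$ on each test function.
\end{proof}

The resolvent identity gives $\G_k-\G_l=(l^2-k^2)R_k\G_l$, and this
operator maps into $W^{2,2}(\R^3)$. Subtracting the claims of
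Lemma~\ref{l:bv} for $k$ and $l$ we get
\begin{equation}\label{diff}
M_l-M_k=4\pi\tau(\G_k-\G_l)
=4\pi(l^2-k^2)\,\G_l^*\big(1+(l^2-k^2)R_k\big)\G_l\,.
\end{equation}
For $l>k$ the form of the last operator is positive on every nonzero
vector. The middle operator has the kernel
$(g_k-g_l)(|\gamma(s)-\gamma(t)|)$, whose modulus is at most $|l-k|$.
Consequently $M_k-M_1$ has a norm limit as $k\to0$, which defines
$M_0$. By the minimax principle \emph{each $m_j$ is continuous and
strictly increasing on $[0,\infty)$}.

\subsection{The Birman--Schwinger principle}

For $F\in W^{2,2}_{\mathrm{loc}}(\R^3\setminus\Gamma)\cap L^2(\R^3)$
one introduces the generalized boundary values
$$
\Xi(F):=-\lim_{r\to0}\frac{F(\gamma+r\nu)}{\ln r}\,,\qquad
\Omega(F):=\lim_{r\to0}\big[F(\gamma+r\nu)+\Xi(F)\ln r\big]\,.
$$
As in \cite[Sec.~4]{EK1}, the limits are taken in the sense of
distributions, and they are required to be $L^2$ functions independent
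of $\nu$. The Hamiltonian $H_{\alpha,\Gamma}$ of \cite{EK2} is the
self-adjoint operator which acts as $-\Delta$ outside $\Gamma$ and
whose domain is singled out by the condition
\begin{equation}\label{bc}
2\pi\alpha\,\Xi(F)=\Omega(F)\,.
\end{equation}

\begin{proposition}\label{p:bs}
We have $\sigma_{\mathrm{ess}}(H_{\alpha,\Gamma})=[0,\infty)$, and for
$k>0$ the multiplicity of $-k^2$ as an eigenvalue of
$H_{\alpha,\Gamma}$ is the number of indices $j$ such that
\begin{equation}\label{bs}
m_j(k)=\ln\zeta^2\,.
\end{equation}
\end{proposition}
\begin{proof}
Consider the functions $F=w+\G_kf$ with $w\in W^{2,2}(\R^3)$ and
$f\in\mathcal{D}$. Their set is independent of $k$, since $\G_k-\G_l$
maps into $W^{2,2}(\R^3)$. Let $H$ act as $-\Delta$ outside $\Gamma$
on those of them which satisfy (\ref{bc}). By Lemma~\ref{l:bv},
$$
2\pi\,\Xi(F)=f\,,\qquad
4\pi\,\Omega(F)=4\pi\tau w+\big(\ln4+2\psi(1)-M_k\big)f\,.
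$$
In view of (\ref{zeta}), the condition (\ref{bc}) and the action of
$H$ take the form
\begin{equation}\label{action}
4\pi\tau w=(M_k-\ln\zeta^2)f\,,\qquad (H+k^2)F=(-\Delta+k^2)w\,.
\end{equation}
Thus $(H+k^2)F=0$ forces $w=0$, and
$\ker(H+k^2)=\G_k\ker(M_k-\ln\zeta^2)$.

Each equation (\ref{bs}) has at most one solution, so we can choose a
$k>0$ which solves none of them. Then (\ref{action}) shows that
$H+k^2$ is a bijection onto $L^2(\R^3)$ with the inverse
$$
R_k+4\pi\,\G_k(M_k-\ln\zeta^2)^{-1}\G_k^*\,.
$$
This is a compact self-adjoint perturbation of $R_k$. Hence $H$ is
self-adjoint, and $\sigma_{\mathrm{ess}}(H)=[0,\infty)$ by Weyl's
theorem. Finally, $H\subset H_{\alpha,\Gamma}$ by construction, and a
self-adjoint operator has no proper symmetric extension.
\end{proof}

\section{Asymptotics of the discrete spectrum}\label{s:loop}

We can now state the main result. Eigenvalues are always counted with
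their multiplicities.

\begin{theorem}\label{t:loop}
Let $\Gamma$ be a $C^3$ loop without self-intersections.\\
(a) For each $n\in\N$ we have $\#\sigma_d(H_{\alpha,\Gamma})\ge n$
once $-\alpha$ is large enough, and for each fixed $j$,
$$
\lambda_j(\alpha)=\xi_\alpha+\mu_j+\OO(\e^{2\pi\alpha})
\quad as\quad\alpha\to-\infty\,.
$$
(b) In the same limit,
$$
\#\sigma_d(H_{\alpha,\Gamma})=\frac L\pi\,(-\xi_\alpha)^{1/2}+\OO(1)\,.
$$
\end{theorem}

\noindent By Proposition~\ref{p:bs} it suffices to understand $M_k$
for large $k$ and for $k=0$. We take the two cases in turn.

\subsection{The reduced operator for large $k$}

Let us write
$$
k^2(M_k-\ln k^2)=\Lambda_k-W_k\,,\qquad
\Lambda_k:=k^2\ln(1+k^{-2}P)\,,\quad W_k:=k^2B_k\,.
$$
We shall see that $\Lambda_k$ approximates $P$ and $W_k$ approximates
$V$.

\begin{lemma}\label{l:W}
For $k\ge1$ we have $\|W_k\|\le C$ and
$\|(W_k-V)f\|\le Ck^{-1}\|f\|_{W^{1,2}}$.
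\end{lemma}
\begin{proof}
Let $|u|\le L/2$. Taylor's formula gives
$$
b_k(s,u)=(1+k|u|)\,\e^{-k|u|}\,\frac{|u|-\rho}{u^2}
+\frac12\,g_k''(x)\,(|u|-\rho)^2
$$
with some $x\in[c|u|,|u|]$, and $0<g_k''(x)\le Cx^{-3}\e^{-kx/2}$.
Inserting (\ref{chord}) we obtain, uniformly in $s$ and $k$,
\begin{equation}\label{kernel}
k^2b_k(s,u)=V(s)\,k\phi(ku)+\OO\big(k^2u^2\e^{-ck|u|/2}\big)\,,
\end{equation}
where $\phi(x):=\frac16|x|(1+|x|)\e^{-|x|}$. The relation
(\ref{kernel}) holds for $|u|>L/2$ too, because there both
$k^2b_k=-k^2g_k(|u|)$ and $k\phi(ku)$ are of the size of the error
term. The integral of the error term over $u\in\R$ is $\OO(k^{-1})$,
and $\int_\R\phi=\frac13(1+2)=1$. Minkowski's inequality now yields
$\|W_k\|\le C$ and
$$
\|(W_k-V)f\|\le\|V\|_\infty\int_\R k\phi(ku)\,\|f(\cdot+u)-f\|\,du
+\frac Ck\,\|f\|\,.
$$
It remains to use $\|f(\cdot+u)-f\|\le|u|\,\|f'\|$.
\end{proof}

\begin{lemma}\label{l:large}
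For each fixed $j$ we have $m_j(k)=\ln k^2+\mu_jk^{-2}+\OO(k^{-3})$ as
$k\to\infty$.
\end{lemma}
\begin{proof}
Fix an $a>0$ such that $\|V\|_\infty\le a/2$ and $\|W_k\|\le a/2$ for
all $k\ge1$. Put $X_k:=(\Lambda_k+a)^{-1}$ and $X:=(P+a)^{-1}$. For
$x>0$ the number $y:=k^2\ln(1+x/k^2)$ satisfies
\begin{equation}\label{log}
\frac{k^2x}{x+k^2}\le y\le x\,,
\end{equation}
so that $0\le(y+a)^{-1}-(x+a)^{-1}\le y^{-1}-x^{-1}\le k^{-2}$. This
means that $\|X_k-X\|\le k^{-2}$. Since $X$ maps $L^2$ boundedly into
$W^{1,2}$, Lemma~\ref{l:W} gives
$$
\|W_kX_k-VX\|\le\|W_k\|\,\|X_k-X\|+\|(W_k-V)X\|\le Ck^{-1}\,.
$$
Both $W_kX_k$ and $VX$ have norm at most $\frac12$. Hence the positive
compact operators
$$
(\Lambda_k-W_k+a)^{-1}=X_k(1-W_kX_k)^{-1}\,,\qquad
(S+a)^{-1}=X(1-VX)^{-1}
$$
differ by $\OO(k^{-1})$ in norm. By the minimax principle the same is
true of their $j$-th largest eigenvalues,
$\big(k^2(m_j(k)-\ln k^2)+a\big)^{-1}$ and $(\mu_j+a)^{-1}$, which is
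the claim.
\end{proof}

\subsection{The reduced operator at the threshold}

At $k=0$ we use the fact that the geometric correction gains one
derivative. A property of this kind appears in \cite{EK3} in the study
of eigenfunction regularity.

\begin{lemma}\label{l:zero}
We have $\pm\big(M_0-\ln(P+1)\big)\le C\,(P+1)^{-1/2}$.
\end{lemma}
\begin{proof}
By (\ref{M}) and (\ref{diff}), $M_0=\ln(P+1)-K$, where $K$ has the
symmetric kernel
$$
K(s,t)=\frac1{|\gamma(s)-\gamma(t)|}-\sum_{n\in\Z}g_1(|s-t+nL|)\,.
$$
For $s=t+u$ with $|u|\le L/2$, this kernel is the sum of
$\rho(t,u)^{-1}-|u|^{-1}$ and a Lipschitz function of $u$ alone. The
first summand is $\OO(|u|)$ by (\ref{chord}). Its $u$-derivative for
$u\ne0$ is
$$
\frac{u}{|u|^3}
-\frac{\gamma'(t+u)\cdot(\gamma(t+u)-\gamma(t))}{\rho^3}\,.
$$
This is bounded, because the scalar product equals $u+\OO(|u|^3)$ by
(\ref{unit}), while $\rho^{-3}=|u|^{-3}(1+\OO(u^2))$. Thus
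$K(\cdot,t)$ is a bounded Lipschitz function on $\T$, uniformly in
$t$, and consequently $\|(P+1)^{1/2}K\|\le C$. Passing to the adjoint
we get $K^2\le C^2(P+1)^{-1}$. Since $0\le A\le B$ implies
$A^{1/2}\le B^{1/2}$, we conclude that
$\pm K\le|K|\le C(P+1)^{-1/2}$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:loop}}\label{s:proof}

The function $m_j$ is continuous and strictly increasing, and it tends
to infinity by Lemma~\ref{l:large}. Hence (\ref{bs}) has a solution
$k_j>0$ if and only if $m_j(0)<\ln\zeta^2$, and this solution is
unique. Since $k_1\ge k_2\ge\dots$, Proposition~\ref{p:bs} gives
\begin{equation}\label{count}
\lambda_j(\alpha)=-k_j^2\,,\qquad
\#\sigma_d(H_{\alpha,\Gamma})=\#\{j:\,m_j(0)<\ln\zeta^2\}\,.
\end{equation}

\noindent\emph{Proof of (a):} Fix $j$ and let $\zeta\to\infty$. Then
$k_j$ eventually exists, and it tends to infinity. By
Lemma~\ref{l:large},
$$
\zeta^2=\e^{m_j(k_j)}=k_j^2+\mu_j+\OO(k_j^{-1})\,.
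$$
In particular $k_j/\zeta\to1$, and therefore
$\lambda_j(\alpha)=-\zeta^2+\mu_j+\OO(\zeta^{-1})$.

\medskip

\noindent\emph{Proof of (b):} Lemma~\ref{l:zero} places $M_0$ between
two operators with the eigenvalues
$$
h_\pm(p):=\ln(p^2+1)\pm C(p^2+1)^{-1/2}\,,\qquad
p\in\tfrac{2\pi}L\,\Z\,.
$$
We have $\e^{h_\pm(p)/2}=|p|+\OO(1)$ uniformly in $p$. Each of the
inequalities $h_\pm(p)<\ln\zeta^2$ thus has $L\zeta/\pi+\OO(1)$
solutions, and the claim follows from (\ref{count}) and the minimax
principle.\ \rule{0.5em}{0.5em}

\subsection{Open arcs}\label{s:arc}

The theorem for loops is now proved. We next treat a curve with free
ends, which covers the counting formula of \cite[Sec.~3.5]{EK2} as
well as the main result of \cite{EK4}.

\begin{theorem}\label{t:arc}
Let $\gamma:[0,L]\to\R^3$ be an injective $C^3$ map with
$|\gamma'|=1$. Then both claims of Theorem~\ref{t:loop} hold, with
$\mu_j$ the eigenvalues of $S$ on $(0,L)$ under Dirichlet conditions.
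\end{theorem}
\begin{proof}
We extend functions from $L^2(0,L)$ by zero instead of periodically.
Let $P_N$, $P_D$ and $P_k$ denote $-d^2/ds^2$ on $(0,L)$ with the
Neumann conditions, the Dirichlet conditions, and the Robin conditions
$f'(0)=kf(0)$, $f'(L)=-kf(L)$, respectively. Then $P_N\le P_k\le P_D$.
The convolution of $f$ with $\e^{-k|s|}/2k$ satisfies these Robin
conditions, so with the unitary Fourier transform on $\R$ we have
\begin{equation}\label{robin}
\int_\R\frac{|\hat f(p)|^2}{p^2+k^2}\,dp
=\big(f,(P_k+k^2)^{-1}f\big)\,.
\end{equation}

\emph{1.~step: the reduction.} Let $T_k$ be the operator in $L^2(0,L)$
associated with the closed form
$\int_\R\ln(p^2+k^2)|\hat f(p)|^2\,dp$. From (\ref{robin}) and the
identity
$\ln(1+x/k^2)=\int_k^\infty\big(l^{-2}-(x+l^2)^{-1}\big)\,2l\,dl$ we
get
\begin{equation}\label{ND}
\ln(P_N+k^2)\le T_k\le\ln(P_D+k^2)\,.
\end{equation}
(Such comparisons are known for fractional and more general nonlocal
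operators, see \cite{MN,Na,KW}.) In particular, $T_k$ has a compact
resolvent. Put $M_k:=T_k-B_k$, where $B_k$ now has the kernel
$g_k(|\gamma(s)-\gamma(t)|)-g_k(|s-t|)$ on $(0,L)^2$. The relations
(\ref{chordarc})--(\ref{chord}) hold whenever $s,s+u\in[0,L]$. For
$f\in D(T_k)$ the function $T_kf$ is the restriction to $(0,L)$ of the
distribution with the Fourier transform $\ln(p^2+k^2)\hat f$. Hence
the proofs of Sec.~\ref{s:ham} apply unchanged, with test functions
from $C_0^\infty(0,L)$. So does the proof of Lemma~\ref{l:W} for
$f\in W_0^{1,2}(0,L)$, since the extension of such an $f$ lies in
$W^{1,2}(\R)$.

\emph{2.~step: the eigenvalues.} Put $\Lambda_k:=k^2(T_k-\ln k^2)$ and
replace $P$ by $P_D$ in the proof of Lemma~\ref{l:large}. Only the
estimate of $X_k-X$ has to be redone, and $\OO(k^{-1})$ is enough. By
(\ref{log}) and (\ref{robin}) we have
$k^2-k^4(P_k+k^2)^{-1}\le\Lambda_k\le P_D$. Taking the inverses we get
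$$
P_D^{-1}\le\Lambda_k^{-1}\le P_k^{-1}+k^{-2}\,.
$$
For $s\le t$ the kernel of $P_k^{-1}$ is
$(s+k^{-1})(L-t+k^{-1})/(L+2k^{-1})$, which differs by $\OO(k^{-1})$
from the kernel $s(L-t)/L$ of $P_D^{-1}$. Therefore
$$
X_k-X=(1+a\Lambda_k^{-1})^{-1}\,(\Lambda_k^{-1}-P_D^{-1})\,
(1+aP_D^{-1})^{-1}
$$
is $\OO(k^{-1})$ in norm. Lemma~\ref{l:large} follows, and with it
(\ref{count}) and claim (a).

\emph{3.~step: their number.} We have $M_0=T_1-K$ with
$K(s,t)=|\gamma(s)-\gamma(t)|^{-1}-g_1(|s-t|)$. As in
Lemma~\ref{l:zero}, $K$ maps $L^2$ boundedly into $W^{1,2}(0,L)$,
which is the form domain of $P_N$, so $K\le C(P_N+1)^{-1/2}$. Together
with (\ref{ND}), the monotonicity of $M_k$ and Lemma~\ref{l:W} this
gives
$$
\ln(P_N+1)-C(P_N+1)^{-1/2}\le M_0\le M_k\le\ln(P_D+k^2)+Ck^{-2}
$$
for $k\ge1$. As in Sec.~\ref{s:proof}, the operator on the left has
$L\zeta/\pi+\OO(1)$ eigenvalues below $\ln\zeta^2$. On the right we
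choose $k^2=\zeta$. We then have to count the $j\in\N$ with
$(\pi j/L)^2<\zeta^2\e^{-C/\zeta}-\zeta=\zeta^2+\OO(\zeta)$, and their
number is again $L\zeta/\pi+\OO(1)$. This proves (b).
\end{proof}

\section{Final comments}

(a) For a $C^4$ loop, which is the setting of \cite{EK2}, the error in
Theorem~\ref{t:loop}(a) is in fact $\OO(\e^{4\pi\alpha})$. Expanding
(\ref{unit}) one order further, we may replace $V(s)$ by
$V(s)+\frac12V'(s)u$ in (\ref{chord}) and (\ref{kernel}), and both
error terms gain a factor $|u|$. Since $\phi$ is even, it follows that
$\|(W_k-V)f\|\le Ck^{-2}\|f\|_{W^{2,2}}$. As $X$ maps into $W^{2,2}$
and $\|X_k-X\|\le k^{-2}$, the error in Lemma~\ref{l:large} becomes
$\OO(k^{-4})$.

\medskip

\noindent (b) The proofs apply to a finite disjoint union of loops and
arcs, with $L$ the total length and $S$ the orthogonal sum over the
components. The operator $M_k$ then acquires off-diagonal blocks. They
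are exponentially small as $k\to\infty$ and have Lipschitz kernels at
$k=0$, so they can be absorbed in $W_k$ and $K$, respectively.

\medskip

\noindent (c) We end with two \emph{questions} not addressed here.
\begin{itemize}
\item The paper \cite{EK2} also contains theorems on asymptotically
straight and periodic curves. The estimate (\ref{kernel}) needs only
the bound (\ref{chordarc}) and bounded derivatives of $\gamma$, so we
expect the eigenvalue expansions to be accessible in the same way.
This might remove the assumption on the period cell made there.
\item For an arc, the Robin condition in (\ref{robin}) suggests that
the ends contribute a term of order $\e^{2\pi\alpha}$ to
$\lambda_j(\alpha)$. It would be interesting to find its coefficient.
\end{itemize}

\end{document}
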